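\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ball}{\mathbb{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Optimal similarity-based learning]{Nested Logit Choice, Majorizing Measures,\\ and Optimal Similarity-Based Learning}
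\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study learning and evolution when all that is known about payoffs is that similar actions earn similar amounts, with similarity measured by an arbitrary metric. We show that nested logit choice cannot be improved by more than a universal constant factor. For every metric, every horizon and every learning rule, there is a nested exponential weights rule whose worst-case regret against each individual action is at most a universal multiple of that of the given rule. The minimax regret is equivalent to a truncated form of Talagrand's functional $\gamma_2$. The same functional governs evolution and discrete choice: the speed of any dynamic times its regret is at least of order $\gamma_2^2$, as is the sensitivity of any choice rule times its welfare loss, and these bounds are attained by the nested replicator dynamics and by nested logit. On a compact strategy space, a dynamic with finite speed and bounded regret exists if and only if $\gamma_2$ is finite. On every such space, finite $\gamma_2$ or not, nested dynamics of infinite depth eliminate dominated strategies and converge in all strictly monotone games.
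\end{abstract}

\maketitle

\section{Introduction}

People who face a long list of alternatives tend to sort it before choosing: first bus or car, then a line, then a departure time. This habit has been formalized three times. In discrete choice it is the nested logit model of \citet{BA73} and \citet{McF78}. In online learning it is the nested exponential weights algorithm of \citet{MMRZ22}. In evolutionary game theory it is the nested replicator dynamics of \citet{MS24}, which arise when agents prefer to compare payoffs with those who use similar strategies. The last paper proves that the three models describe one process, and that this process keeps the classical rationality properties of the replicator dynamics.

These results show that nesting does no harm in the long run. They do not show that it is a good way to use similarities. Indeed, with the total revision rate held fixed, \citet{MS24} find that a bias toward similar strategies weakens the guaranteed rate at which dominated strategies disappear. The model also takes for granted that similarity is a hierarchy of partitions, which it seldom is. Leaving at 8:00 is like leaving at 8:05, which is like leaving at 8:10, and any partition of the morning separates two nearly identical options. A rule designed for the true geometry of the actions might therefore do far better than every nested one. This raises the following question:
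\begin{quote}\centering\itshape
How much can be gained from knowing which actions are similar,\\
and how much of that gain can be obtained with nests?
\end{quote}

\para{Our contributions}
We answer both parts, up to universal constants, for every finite metric space of actions. The learner knows that the payoffs of $\alpha$ and $\beta$ never differ by more than $d(\alpha,\beta)$, and nothing else.

Our main result (Theorem~\ref{thm:universal}) is that nests obtain the whole gain. Take any learning rule, and record its worst-case regret against each action over $T$ rounds. Then some nested exponential weights rule has at most $C$ times that regret against every action simultaneously. The constant $C$ does not depend on the metric, the number of actions, the horizon or the rule, and there is no additive error. Theorem~\ref{thm:minimax} measures the gain: the minimax regret is of the order of Talagrand's functional $\gamma_2(\A,d)$, truncated at the horizon and multiplied by $\sqrt T$.

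The three-way equivalence of \citet{MS24} then becomes a three-way optimality. A population whose state moves at speed at most $s$ must incur regret of order at least $\gamma_2^2/s$, and the nested replicator dynamics achieve this. Nested logit resolves the corresponding conflict between stability and welfare in static choice (Theorem~\ref{thm:speed}). Since none of the bounds involves the number of actions, they extend to a continuum. There, finiteness of $\gamma_2$ is exactly the condition under which finite speed and bounded regret are compatible (Theorem~\ref{thm:continuum}).

\para{Related work on learning with similar actions}
Multi-scale aggregation of experts goes back to \citet{CBL99}. \citet{CGGG17} apply exponential weights along a hierarchy of covers to Lipschitz losses, and \citet{KSU19} study regret exponents for experts in metric spaces through covering dimensions. Our upper bounds descend from these constructions. Bounds based on covering numbers can, however, be off by an unbounded factor (Example~\ref{ex:star}). \citet{BDR21} bound sequential complexities from above by majorizing measures. \citet{SST11} and \citet{GSJ24} show that some regularizer is nearly optimal in a general online linear problem, without identifying it or giving a geometric formula for the value. For similarities that are given as a tree, \citet{MMRZ22} and \citet{ERCMG26} prove guarantees under partial feedback, which we do not treat. To our knowledge, matching bounds for every metric and horizon were not previously available.

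Action-dependent guarantees were studied by \citet{EKMW08}, \citet{Koo13}, \citet{FRS15} and \citet{BDHN19}. We borrow from this literature the use of action-dependent corrections, and we borrow an asymmetric two-expert step from \citet{CMS07} and \citet{SNL14}. Entropies on trees are used to control movement costs by \citet{BCLL19} and \citet{CL19}, and \citet{EMMZ20} study approximation against smoothness for choice rules without a similarity structure.

Our lower bound uses the greedy partitioning scheme behind the majorizing measure theorem \citep{Tal87,Tal96}; see also \citet{MN13} for the role of ultrametrics there. That theorem concerns a given Gaussian process, whereas we have a general metric and bounded payoffs. What we add is a growth inequality for Lipschitz adversaries that holds at every horizon and for every vector of regret targets, together with nested rules that match it action by action.

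\section{Preliminaries}

\subsection{Similarity metrics}
Let $\A$ be a set of $m\ge2$ actions, finite until Section~\ref{sec:continuum}, and let $\X$ be the set of probability distributions on $\A$. Given a metric $d$ on $\A$, the \emph{compatible} payoff vectors are
\[
\V=\{v\in\R^{\A}: |v_\alpha-v_\beta|\le d(\alpha,\beta)\text{ for all }\alpha,\beta\}.
\]
Any symmetric system of positive bounds on payoff differences defines the same set as its shortest-path metric, so the triangle inequality is no restriction. We compare states by the Wasserstein distance $W(x,x')=\max_{v\in\V}\langle v,x-x'\rangle$.

We write $\ball(\alpha,r)$ for a closed ball and $\diam S$ for the diameter of $S\subseteq\A$. The letters $c$ and $C$ denote positive universal constants that may change from line to line, and $\asymp$ denotes equality up to such factors.

\subsection{Learning rules and regret}
Fix a horizon $T\ge1$. A \emph{learning rule} chooses $x_t\in\X$ as a function of the past payoffs $v_1,\dots,v_{t-1}\in\V$. Its \emph{regret against $\alpha$} is
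\[
\Reg_T(\alpha)=\sup_{v_1,\dots,v_T\in\V}\ \sum_{t=1}^T\big(v_{t,\alpha}-\langle v_t,x_t\rangle\big).
\]
Compatibility of payoffs gives
\begin{equation}\label{eq:reglip}
\Reg_T(\alpha)\le\Reg_T(\beta)+T\,d(\alpha,\beta).
\end{equation}
A vector $R\in(0,\infty)^\A$ is \emph{attainable} if some rule has $\Reg_T(\alpha)\le R_\alpha$ for all $\alpha$. The \emph{minimax regret} $\Reg_T^*$ is the infimum of $\max_\alpha\Reg_T(\alpha)$ over all rules.

\subsection{The chaining functional}
\begin{definition}
A sequence of partitions $\Part_0,\Part_1,\dots$ of a set $B\subseteq\A$ is \emph{admissible} if $\Part_0=\{B\}$, each $\Part_{n+1}$ refines $\Part_n$, and $|\Part_n|\le2^{2^n}$. Let $\Delta_n(\alpha)$ be the diameter of the class of $\Part_n$ that contains $\alpha$. Taking infima over admissible sequences of $\A$, put
\[
\gamma_2=\inf\sup_{\alpha}\sum_{n\ge0}2^{n/2}\Delta_n(\alpha),
\qquad
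\Gamma_T=\inf\sup_{\alpha}\sum_{n:\,2^n\le T}\sqrt{2^nT}\,\Delta_n(\alpha).
\]
\end{definition}
The first quantity is Talagrand's functional \citep{Tal21}. If $T\ge\log_2m$, the partitions that do not enter $\Gamma_T$ can be taken to consist of singletons, so $\Gamma_T=\gamma_2\sqrt T$.

\section{The model: Nested learning on a metric space}

\subsection{Hierarchies and nested logit choice}
A \emph{hierarchy} is a rooted tree of subsets of $\A$, called classes. Its root is $\A$, its leaves are the singletons, and the children of every other class partition it into at least two parts. We write $S'\lhd S$ if $S'$ is a child of $S$. Each class $S$ that is not a leaf has a \emph{temperature} $\mu_S>0$, no larger than that of its parent, and its children have \emph{weights} $p_{S'}>0$ that sum to one.

Given scores $y\in\R^\A$, put $y_{\{\alpha\}}=y_\alpha$ and
\begin{equation}\label{eq:NLC}\tag{NLC}
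y_S=\mu_S\log\sum_{S'\lhd S}p_{S'}e^{y_{S'}/\mu_S},
\qquad
P_{S'|S}(y)=p_{S'}e^{(y_{S'}-y_S)/\mu_S}.
\end{equation}
The \emph{nested logit} distribution $P(y)$ gives each action the product of the conditional probabilities along its lineage.

\begin{remark}
This is the choice rule of \citet{MS24} in different notation. The weights can be absorbed into initial scores. Class-dependent temperatures become level-dependent ones if we use one level for each distinct temperature and let a class stay undivided until its level is reached. Because temperatures decrease down the tree, $P$ is a random utility model \citep{McF78}.
\end{remark}

Two numbers summarize a hierarchy:
\[
H=\max_\alpha\sum_{\alpha\in S'\lhd S}\mu_S\log\frac1{p_{S'}},
\qquad
M=\max_\alpha\sum_{S\ni\alpha}\frac{(\diam S)^2}{\mu_S}.
\]
Here and below, sums involving $\mu_S$ omit the leaves. From \eqref{eq:NLC} we have $y_S\ge y_{S'}-\mu_S\log(1/p_{S'})$ for each child. Also, $y_S$ equals $\sum_{S'}P_{S'|S}\,y_{S'}$ minus $\mu_S$ times a relative entropy. Iterating both facts gives
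\begin{equation}\label{eq:sandwich}
\max_\alpha y_\alpha-H\ \le\ y_\A\ \le\ \langle y,P(y)\rangle .
\end{equation}

\subsection{Nested exponential weights and the nested replicator dynamics}
Given a hierarchy and a fixed vector of \emph{fees} $b\in\R_+^\A$, the \emph{nested exponential weights} rule is
\begin{equation}\label{eq:NEW}\tag{NEW}
x_t=P\Big(\sum_{\tau<t}(v_\tau-b)\Big).
\end{equation}
The fees are the alternative-specific constants of discrete choice. They affect the learner's scores but not the payoffs by which regret is measured, and they are used only in Theorem~\ref{thm:universal}.

In continuous time we take $\dot y=v$ and $x=P(y)$. Let $x_S$ be the mass of $S$, let $x_{\alpha|S}=x_\alpha/x_S$, and let $u_S=\sum_{\alpha\in S}x_{\alpha|S}v_\alpha$. Differentiating \eqref{eq:NLC} from the leaves upward gives $\dot y_S=u_S$. Hence $\dot x_\alpha/x_\alpha=\sum_{\alpha\in S'\lhd S}(u_{S'}-u_S)/\mu_S$, and summation by parts yields the \emph{nested replicator dynamics}
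\begin{equation}\label{eq:NRD}\tag{NRD}
\dot x_\alpha=x_\alpha\sum_{S\ni\alpha}\lambda_S\,(v_\alpha-u_S),
\end{equation}
where $\lambda_\A=1/\mu_\A$ and $\lambda_{S'}=1/\mu_{S'}-1/\mu_S\ge0$ for $S'\lhd S$. This computation is due to \citet{MS24}, as is the following interpretation. At rate $\lambda_S$, each agent in $S$ samples another agent in $S$, and imitates with probability proportional to the positive part of the payoff difference.

\section{Optimality analysis}

\subsection{Statement of results and discussion}

\begin{theorem}\label{thm:universal}
There is a universal constant $C$ with the following property. For every finite metric space $(\A,d)$, every horizon $T$ and every attainable $R$, there is a rule of the form \eqref{eq:NEW} such that
\[
\Reg_T(\alpha)\le C R_\alpha\qquad\text{for all }\alpha\in\A .
\]
\end{theorem}

\begin{theorem}\label{thm:minimax}
There is a universal constant $c>0$ such that, for every finite metric space and every horizon,
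\[
c\,\Gamma_T\le\Reg_T^*\le2\,\Gamma_T .
\]
The upper bound is achieved by \eqref{eq:NEW} with no fees, uniform weights, the classes of an optimal admissible sequence, and $\mu_S=\sqrt{T/2^n}\,\diam S$ for a class $S$ that is divided after level $n$.
\end{theorem}

Theorem~\ref{thm:universal} is a complete class theorem up to a constant factor. The rule being matched may favor some actions heavily, and it may even guarantee exponentially small regret against a default action. One nested rule still reproduces all of its guarantees.

The theorem does not come from approximating $d$ by a tree. An ultrametric distorts some distance among $m$ equally spaced points on a line by a factor of at least $m-1$. The optimal hierarchy does separate some close actions near the root, but this has no cost beyond the constant.

\begin{example}[Buses and a car]
Take one car and $m-1$ buses, with the buses at distance $\delta\le1$ from each other and at distance $1$ from the car. Then $\Reg_T^*\asymp\sqrt T+\delta\sqrt{T\min\{T,\log m\}}$. For $\delta=1$ this is the classical rate for $m$ experts. As $\delta\to0$, the extra buses become free.
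\end{example}

\begin{example}[Covering numbers do not suffice]\label{ex:star}
Let $\A=\{1,\dots,m\}$ and $d(i,j)=(\log_2(1+\min\{i,j\}))^{-1/2}$ for $i\ne j$. This is a standard example in which $\gamma_2$ stays bounded while the entropy integral grows like $\log\log m$ \citep[cf.][Chapter~2]{Tal21}. Thus $\Reg_T^*\asymp\sqrt T$ uniformly in $m$, which the entropy integral does not detect.
\end{example}

\begin{remark}
The horizon need not be known in Theorem~\ref{thm:minimax}. Since $\Gamma_{2T}\ge\sqrt2\,\Gamma_T$, restarting on blocks of lengths $1,2,4,\dots$ gives regret $O(\Gamma_T)$ at all times. The metric does have to be known. We have not optimized the constants, and we make no claim about the cost of computing the hierarchy.
\end{remark}

\subsection{Proof outline}\label{sec:outline}
The plan is to extract a hierarchy from the mere fact that $R$ is attainable. Call a random element $\xi$ of $\V$ a \emph{noise} if it takes finitely many values and has the same law as $-\xi$. Let $X=\xi_1+\dots+\xi_T$ be a sum of independent copies. For $R\in\R^\A$ and nonempty $B\subseteq\A$, define
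\[
F(B)=\sup_{\xi}\ \E\max_{\alpha\in B}\,(X_\alpha-R_\alpha).
\]
Then $F$ is finite, it is increasing in $B$, and $F(\{\alpha\})=-R_\alpha$. If a rule attains $R$, then $\max_\alpha(X_\alpha-R_\alpha)\le\sum_t\langle\xi_t,x_t\rangle$ along every path, and the right side has mean zero. Therefore
\begin{equation}\label{eq:Fneg}
R\text{ attainable}\ \Longrightarrow\ F(\A)\le0 .
\end{equation}

The key point is that adversaries acting on well-separated sets can be run at the same time, with room left for a new adversary that acts between the sets. Put $\psi(N)=\sqrt{T\min\{T,\log_2N\}}$.

\begin{proposition}\label{prop:growth}
Let $\beta_1,\dots,\beta_N$ be at mutual distance at least $r>0$, and let $E_i\subseteq\ball(\beta_i,r/8)$ be nonempty. Then
\[
F(E_1\cup\dots\cup E_N)\ \ge\ c\,r\,\psi(N)+\min_iF(E_i).
\]
\end{proposition}

\begin{proof}
Take independent noises $\xi^1,\dots,\xi^N$, with sums $X^1,\dots,X^N$. Subtracting $\xi^i_{\beta_i}$ from every coordinate of $\xi^i$ gives another noise and does not change $\E\max_{E_i}(X^i-R)$. We may therefore assume $|\xi^i_\alpha|\le r/8$ on $E_i$. With independent uniform signs $\epsilon_1,\dots,\epsilon_N$, define
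\[
\xi_\alpha=\xi^i_\alpha+\epsilon_i\,r/4\qquad\text{for }\alpha\in E_i .
\]
Points in different sets $E_i$ are at distance at least $3r/4$, and their values differ by at most $r/4+r/2$. So $\xi$ is $1$-Lipschitz on $E=\bigcup_iE_i$. Extend it to $\A$ by
\begin{equation}\label{eq:extend}
\xi_\alpha=\tfrac12\min_{\beta\in E}\big(\xi_\beta+d(\alpha,\beta)\big)+\tfrac12\max_{\beta\in E}\big(\xi_\beta-d(\alpha,\beta)\big).
\end{equation}
The extension is $1$-Lipschitz and is an odd function of the data, so it is a noise.

On $E_i$ we have $X=X^i+rZ_i/4$, where $Z_1,\dots,Z_N$ are independent sums of $T$ signs. Let $I$ be the first index that maximizes $Z_i$. It is independent of the $X^i$, so
\[
\E\max_{E}(X-R)\ \ge\ \frac r4\,\E\max_iZ_i+\sum_i\Prob(I=i)\,\E\max_{E_i}(X^i-R).
\]
By Lemma~\ref{lem:signs} in Appendix~\ref{app:lower}, $\E\max_iZ_i\ge c\,\psi(N)$. Now take the supremum over each $\xi^i$.
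\end{proof}

Talagrand's scheme turns this inequality into partitions.

\begin{proposition}\label{prop:partition}
For every $R\in\R^\A$, every nonempty $B\subseteq\A$ has an admissible sequence such that
\[
\sum_{n:\,2^n\le T}\sqrt{2^nT}\,\Delta_n(\alpha)\le C\big(F(B)+R_\alpha+\sqrt T\diam B\big)\qquad\text{for all }\alpha\in B.
\]
\end{proposition}

Let $G_T$ be the value of $F(\A)$ when $R=0$. Proposition~\ref{prop:growth}, applied to two farthest points, gives $G_T\ge c\sqrt T\diam\A$. Proposition~\ref{prop:partition} then gives the first inequality in
\begin{equation}\label{eq:GT}
c\,\Gamma_T\le G_T\le\Reg_T^*,
\end{equation}
and \eqref{eq:Fneg} with constant $R$ gives the second. This proves the lower bound of Theorem~\ref{thm:minimax}.

Conversely, nested logit on an admissible sequence has regret against $\alpha$ of the order of the left side of Proposition~\ref{prop:partition}. This gives Theorem~\ref{thm:universal} with an additive error $\sqrt T\diam\A$. To remove the error, we center the hierarchy at the action with the smallest guarantee and treat the shells around it separately. The details are in Appendices~\ref{app:lower} and~\ref{app:upper}.

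\section{Evolution and choice under a speed limit}

In continuous time, regret can be made arbitrarily small by speeding up the dynamics. The meaningful question is how small it can be for a given amount of movement.

A \emph{dynamic} assigns a path $x(t)$ in $\X$ to each piecewise constant payoff stream $v:[0,\infty)\to\V$, with $x(t)$ depending only on payoffs before time $t$. It may use memory and need not come from a revision protocol. It has \emph{speed} at most $s$ if always $W(x(t),x(t'))\le s|t-t'|$. It has \emph{regret} at most $\rho$ if always
\[
\int_0^t\big(v_\alpha(\tau)-\langle v(\tau),x(\tau)\rangle\big)\,d\tau\le\rho\qquad\text{for all }\alpha\text{ and }t .
\]

A \emph{choice rule} is a map $Q:\R^\A\to\X$. It has \emph{sensitivity} at most $s$ if $W(Q(y+\eta v),Q(y))\le s\eta$ for all $y$, all $v\in\V$ and all $\eta>0$. It has \emph{welfare loss} at most $\rho$ if $\max_\alpha y_\alpha-\langle y,Q(y)\rangle\le\rho$ for all $y$.

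\begin{theorem}\label{thm:speed}
There is a universal $c>0$ such that the following holds for every finite metric space and every $s>0$.
\begin{enumerate}
\item A dynamic with speed at most $s$ has regret at least $c\gamma_2^2/s$. Some instance of \eqref{eq:NRD} has speed at most $s$ and regret at most $\gamma_2^2/s$.
\item A choice rule with sensitivity at most $s$ has welfare loss at least $c\gamma_2^2/s$. Some instance of \eqref{eq:NLC} has sensitivity at most $s$ and welfare loss at most $\gamma_2^2/s$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Lower bounds.} Fix a noise $\xi$, a horizon $T$ and $\eta>0$. Give the dynamic the payoff $\xi_k$ on $[(k-1)\eta,k\eta)$, for $k=1,\dots,T$. The state $x((k-1)\eta)$ is independent of $\xi_k$, so it earns zero on average. Throughout the interval, the state stays within $s\eta$ of it. The expected total payoff is thus at most $Ts\eta^2$, and
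\begin{equation}\label{eq:tradeoff}
\eta\,\E\max_\alpha X_\alpha\le\rho+Ts\eta^2 .
\end{equation}
For a choice rule, independence gives
\[
\E\langle X,Q(\eta X)\rangle=\sum_{k=1}^T\E\big\langle\xi_k,\,Q(\eta X)-Q(\eta X-\eta\xi_k)\big\rangle\le Ts\eta ,
\]
so \eqref{eq:tradeoff} holds again. Optimizing over $\xi$ and $\eta$ yields $\rho\ge G_T^2/(4Ts)$. Taking $T\ge\log_2m$ and using \eqref{eq:GT} gives $\rho\ge c\gamma_2^2/s$.

\emph{Upper bounds.} Consider any hierarchy, and start \eqref{eq:NRD} from $P(0)$. Since $\dot y_\A=\langle v,x\rangle$ and $y_\A(0)=0$, both the regret and the welfare loss are at most $H$ by \eqref{eq:sandwich}. For $v,g\in\V$, the dynamics give
\[
\langle g,\dot x\rangle=\sum_S\lambda_Sx_S\sum_{\alpha,\beta\in S}x_{\alpha|S}\,x_{\beta|S}\,[v_\beta-v_\alpha]_+(g_\beta-g_\alpha)
\le\frac12\sum_Sx_S\frac{(\diam S)^2}{\mu_S}\le\frac M2 .
\]
So the speed is at most $M/2$. Applying this along the segment from $y$ to $y+\eta v$ gives the same bound on the sensitivity.

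Now take an admissible sequence with $\sup_\alpha\sum_n2^{n/2}\Delta_n(\alpha)\le\gamma$, where $\gamma=\gamma_2/\sqrt{\log2}>\gamma_2$. Use uniform weights. Give a class $S\in\Part_n$ that is divided in $\Part_{n+1}$ the temperature $\theta\,2^{-n/2}\diam S$. Such a class has at most $2^{2^{n+1}}$ children, so $H\le2\theta\gamma\log2$ and $M\le\gamma/\theta$. The choice $\theta=\gamma/(2s)$ gives $M/2\le s$ and $H\le\gamma_2^2/s$.
\end{proof}

\begin{remark}
The ordinary replicator dynamics gain nothing from similarity. Suppose they have temperature $\mu$ and any interior initial state. Rewarding only an action with $x_\alpha(0)\le1/m$ produces regret approaching at least $\mu\log m$. Near the even mixture of two farthest actions $\alpha$ and $\beta$, the payoff $d(\cdot,\alpha)$ produces speed approaching $(\diam\A)^2/(4\mu)$. So speed times regret is at least $\frac14(\diam\A)^2\log m$, even if almost all actions are near-duplicates. Nesting replaces this by $\gamma_2^2$.
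\end{remark}

\section{Links with games on a continuum of strategies}\label{sec:continuum}

Let $(\A,d)$ now be a compact metric space with at least two points. Let $\X$ be its Borel probability measures, with the metric $W$, and let $\V$ be its $1$-Lipschitz functions. The definitions of $\gamma_2$, speed and regret are unchanged.

A \emph{population game} is a continuous map $v:\X\to C(\A)$, where $C(\A)$ carries the supremum norm. A state $x^*$ is a Nash equilibrium if $\langle v(x^*),x-x^*\rangle\le0$ for all $x$. The game is \emph{strictly monotone} if $\langle v(x)-v(x'),x-x'\rangle<0$ whenever $x\ne x'$. Action $\alpha$ is \emph{strictly dominated} if there is a $\beta$ with $v_\alpha(x)<v_\beta(x)$ for all $x$.

The replicator dynamics are known to be delicate in this setting \citep{OR02}. Their Lyapunov function, the relative entropy, is infinite when the equilibrium is singular with respect to the initial state. From a nonatomic initial state their regret is unbounded, since the constant payoff $-d(\cdot,\alpha)$ yields regret $-\log\int e^{-td(\cdot,\alpha)}\,dx(0)\to\infty$. Convergence results for monotone games are available for innovative dynamics \citep{HOR09,Che14}. Nesting provides them for imitation.

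Take nested finite partitions $\Part_0=\{\A\},\Part_1,\dots$ whose largest diameter tends to zero, with nonincreasing temperatures and uniform weights. Define $H$ and $M$ as before, with suprema in place of maxima. Choose one point in each class of $\Part_n$, and let $P^n(y)$ be the nested logit distribution on these points. We show in Appendix~\ref{app:continuum} that $P^n(y)$ converges to a limit $P(y)$ for every $y\in C(\A)$. The \emph{nested dynamics of infinite depth} are
\begin{equation}\label{eq:inf}\tag{NRD$_\infty$}
\dot y=v(x),\qquad x=P(y).
\end{equation}

\begin{theorem}\label{thm:continuum}
Let $(\A,d)$ be a compact metric space with at least two points.
\begin{enumerate}
\item A dynamic with finite speed and bounded regret exists if and only if $\gamma_2<\infty$. In that case, the least regret at speed $s$ lies between $c\gamma_2^2/s$ and $\gamma_2^2/s$, and the upper bound is achieved by nested dynamics of infinite depth.
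\item Whether or not $\gamma_2$ is finite, there are hierarchies of infinite depth with $H<\infty$. For each of them, each population game and each $y(0)\in C(\A)$, the system \eqref{eq:inf} has a global solution, and along every solution:
\begin{enumerate}
\item regret is bounded;
\item each strictly dominated action has a neighborhood whose mass is $O(1/t)$;
\item if $x(t)$ converges, its limit is a Nash equilibrium;
\item if the game is strictly monotone, $x(t)$ converges to its unique Nash equilibrium.
\end{enumerate}
\end{enumerate}
\end{theorem}

For the cube $[0,1]^k$ with the supremum metric, $\gamma_2\asymp\sqrt k$. The least regret at unit speed is then of order $k$, with no dependence on time.

\appendix

\section{Proof of Proposition~\ref{prop:partition} and related lower bounds}\label{app:lower}

\begin{lemma}\label{lem:signs}
Let $Z,Z_1,\dots,Z_N$ be independent sums of $T$ independent uniform signs. For every integer $1\le k\le T$,
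\[
\Prob\big(Z\ge\tfrac12\sqrt{kT}\big)\ge2^{-5k}.
\]
Moreover, $\E\max_{i\le N}Z_i\ge c\,\psi(N)$.
\end{lemma}

\begin{proof}
A sum $Y$ of $n$ signs has $\E Y^2=n$ and $\E Y^4\le3n^2$. The Paley--Zygmund inequality and symmetry give $\Prob(Y\ge\sqrt{n/2})\ge1/24>2^{-5}$. Split the $T$ signs into $k$ blocks, each of size at least $T/(2k)$, and require this event in every block. This proves the first claim.

The second claim is trivial for $N=1$. For $N\ge2$, let $k=\min\{T,\lceil\frac15\log_2N\rceil\}$, so that $(N-1)2^{-5k}\ge2^{-6}$. With probability at least $\frac12(1-e^{-1/64})$, we have both $Z_1\le0$ and $\max_{i\ge2}Z_i\ge\frac12\sqrt{kT}$. The variable $\max_iZ_i-Z_1$ is nonnegative and has the same mean as $\max_iZ_i$. That mean is therefore at least $c\sqrt{kT}\ge c\,\psi(N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
The claim is trivial for a singleton, so assume $\diam B>0$ and put $r_k=8^{-k}\diam B$.

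\para{Step 1: Greedy cells}
The only cell of depth $0$ is $B$. Given a cell $S$ of depth $k$, put $U_1=S$. As long as $U_i\neq\varnothing$, choose $\beta_i\in U_i$ to maximize $F(U_i\cap\ball(\beta_i,r_{k+2}))$, and set
\[
E_i=U_i\cap\ball(\beta_i,r_{k+2}),\qquad S_i=U_i\cap\ball(\beta_i,r_{k+1}),\qquad U_{i+1}=U_i\setminus S_i .
\]
The sets $S_i$ are the cells of depth $k+1$ in $S$, and $i$ is the \emph{label} of $S_i$. Let $S^k(\alpha)$ be the cell of depth $k$ that contains $\alpha$, and let $i_k(\alpha)$ be its label. Every cell of depth $k$ lies in a ball of radius $r_k$ centered at one of its points. In particular, $S^k(\alpha)=\{\alpha\}$ for large $k$.

Let $\alpha\in S_i$. The cell $S^{k+2}(\alpha)$ lies in $S_i\cap\ball(\beta,r_{k+2})$ for some $\beta\in S_i$. For each $j\le i$ we have $S_i\subseteq U_j$, so $\beta$ was a candidate when $\beta_j$ was chosen. Hence $F(S^{k+2}(\alpha))\le F(E_j)$. The points $\beta_1,\dots,\beta_i$ are more than $r_{k+1}$ apart, so Proposition~\ref{prop:growth} gives
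\[
F(S^k(\alpha))\ge c\,r_{k+1}\,\psi(i_{k+1}(\alpha))+F(S^{k+2}(\alpha)).
\]
Summing over $k\ge0$, we obtain
\begin{equation}\label{eq:labels}
c\sum_{k\ge1}r_k\,\psi(i_k(\alpha))\le2\big(F(B)+R_\alpha\big).
\end{equation}

\para{Step 2: An admissible sequence}
Give the cell $S^k(\alpha)$ the length
\[
\ell_k(\alpha)=\sum_{j=1}^k\big(2+2\log_2i_j(\alpha)\big).
\]
Since $\sum_i1/(4i^2)<1/2$, the sum of $2^{-\text{length}}$ over all cells of all depths is at most $2$. So at most $2^{2^n}$ cells have length at most $2^n-1$.

Let $k_n(\alpha)$ be the largest $k$ with $\ell_k(\alpha)\le2^n-1$. Put two actions in the same class of $\Part_n$ if they have the same $k_n$ and the same cell at that depth. Then $\Part_0=\{B\}$ and $|\Part_n|\le2^{2^n}$. The depth $k_{n+1}(\alpha)$ and the cell at that depth determine all earlier cells and lengths of $\alpha$. Thus $\Part_{n+1}$ refines $\Part_n$, and the sequence is admissible.

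\para{Step 3: The estimate}
If $k_n(\alpha)=k-1$, then $\Delta_n(\alpha)\le16r_k$ and $2^n<\ell_k(\alpha)+1\le2\ell_k(\alpha)$. Group the indices $n$ by the value of $k$ and sum the geometric series in $2^{n/2}$. Then use the subadditivity of $z\mapsto\sqrt{\min\{T,z\}}$ and the geometric decay of $r_k$:
\begin{align*}
\sum_{n:\,2^n\le T}\sqrt{2^nT}\,\Delta_n(\alpha)
&\le C\sum_{k\ge1}r_k\sqrt{T\min\{T,\ell_k(\alpha)\}}\\
&\le C\sum_{k\ge1}r_k\sum_{j=1}^k\big(\sqrt T+\psi(i_j(\alpha))\big)
\le C\sum_{j\ge1}r_j\big(\sqrt T+\psi(i_j(\alpha))\big).
\end{align*}
The claim now follows from \eqref{eq:labels}.
\end{proof}

We also need to know what a very small guarantee against one action costs at the others. Let $R$ be attainable and let $\alpha_0$ minimize $R_\alpha$. For $j\ge0$, define
\begin{equation}\label{eq:shells}
a_j=2^jR_{\alpha_0}/\sqrt T,\qquad L_j=\min\{j+1,T\},\qquad K_j=\ball(\alpha_0,a_j).
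\end{equation}
The \emph{shells} are $B_0=K_0$ and $B_j=K_j\setminus K_{j-1}$ for $j\ge1$.

\begin{lemma}\label{lem:shell}
If $\alpha\in B_j$, then $a_j\sqrt{L_jT}\le CR_\alpha$.
\end{lemma}

\begin{proof}
For $j<10$ this follows from $R_{\alpha_0}\le R_\alpha$. For $j\ge10$, put $k=\min\{T,\lfloor j/10\rfloor\}$ and $r=d(\alpha,\alpha_0)>a_j/2$. Use the noise $\epsilon\,d(\cdot,\alpha_0)$, where $\epsilon$ is a uniform sign. By \eqref{eq:Fneg},
\[
0\ge\E\max\{rZ-R_\alpha,\,-R_{\alpha_0}\}\ge\E[rZ-R_\alpha]_+-R_{\alpha_0}.
\]
If $R_\alpha\le\frac14r\sqrt{kT}$, then Lemma~\ref{lem:signs} gives
\[
R_{\alpha_0}\ge\tfrac14r\sqrt{kT}\,2^{-5k}>2^{j-3-j/2}R_{\alpha_0}\ge4R_{\alpha_0},
\]
which is impossible. So $R_\alpha>\frac18a_j\sqrt{kT}$, and $k\ge L_j/20$.
\end{proof}

\section{Proof of Theorems~\ref{thm:universal} and~\ref{thm:minimax}}\label{app:upper}

We assign a fee $f_{S'}\ge0$ to each class other than the root, and put $b_\alpha=\sum_{S'\ni\alpha}f_{S'}$. Two types of class will be used:
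\begin{itemize}
\item[(A)] every child of $S$ has fee $(\diam S)^2/(8\mu_S)$;
\item[(B)] $\mu_S\ge2\diam S$, and $S$ has two children, one with fee $0$ and one with fee at least $(\diam S)^2/\mu_S$.
\end{itemize}
The \emph{toll} of a step from $S$ to $S'\lhd S$ is $\mu_S\log(1/p_{S'})+Tf_{S'}$. If $S$ has type (A) and all its children are leaves, we allow the first term to be replaced by $T\diam S$.

\begin{lemma}\label{lem:toll}
Suppose every class other than a leaf has type \textup{(A)} or \textup{(B)}. Then under \eqref{eq:NEW}, $\Reg_T(\alpha)$ is at most the sum of the tolls along the lineage of $\alpha$.
\end{lemma}

\begin{proof}
Let $y(t)=\sum_{\tau\le t}(v_\tau-b)$. Let $z_S(t)$ be $y_S(t)$ plus $t$ times the total fee of $S$ and its ancestors. Then $z_S(0)=0$, $z_{\{\alpha\}}(t)=\sum_{\tau\le t}v_{\tau,\alpha}$, and
\begin{equation}\label{eq:z}
z_S(t)=\mu_S\log\sum_{S'\lhd S}p_{S'}\exp\frac{z_{S'}(t)-tf_{S'}}{\mu_S}.
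\end{equation}
Fix a round $t$. Write $\delta_S=z_S(t)-z_S(t-1)$ and $q_{S'}=P_{S'|S}(y(t-1))$, and let $u_S$ be the mean of $v_t$ on $S$ under $x_t$.

We claim that $\delta_S\le u_S$. This holds with equality at the leaves. If it holds for the children of $S$, then \eqref{eq:z} gives
\begin{equation}\label{eq:step}
\delta_S=\mu_S\log\sum_{S'\lhd S}q_{S'}e^{(\delta_{S'}-f_{S'})/\mu_S}\le\mu_S\log\sum_{S'\lhd S}q_{S'}e^{(u_{S'}-f_{S'})/\mu_S}.
\end{equation}
The numbers $u_{S'}$ lie in an interval of length $\diam S$, and their $q$-mean is $u_S$. For type (A), Hoeffding's lemma bounds the right side of \eqref{eq:step} by $u_S$.

For type (B), let $I$ be the child without a fee and $O$ the other child. Put $w=(u_O-u_I)/\mu_S$. Then $|w|\le1/2$ and $f_O/\mu_S\ge w^2$. Since $e^{w-w^2}\le1+w$ in this range, the right side of \eqref{eq:step} is at most
\[
u_I+\mu_S\log(1+q_Ow)\le u_I+\mu_Sq_Ow=u_S .
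\]
This proves the claim. Summing it over $t$ at the root gives $z_\A(T)\le\sum_t\langle v_t,x_t\rangle$.

On the other hand, keeping one term in \eqref{eq:z} shows that $z_S(T)$ is at least $z_{S'}(T)$ minus the toll. Suppose all children of $S$ are leaves with a common fee $f$. As the weights sum to one, we then also have
\[
z_S(T)\ge\min_{\beta\in S}z_{\{\beta\}}(T)-Tf\ge z_{\{\alpha\}}(T)-T\diam S-Tf\qquad\text{for all }\alpha\in S .
\]
Adding these inequalities along the lineage of $\alpha$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $(\Part_n)$ be an admissible sequence of $B\subseteq\A$, and let $1\le L\le T$. There is a hierarchy on $B$, with all non-leaf classes of type \textup{(A)} and all temperatures at most $\sqrt{2T/L}\,\diam B$, in which the total toll of each $\alpha\in B$ is at most
\[
2\sqrt{LT}\diam B+2\sum_{n:\,1<2^n\le T}\sqrt{2^nT}\,\Delta_n(\alpha).
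\]
\end{lemma}

\begin{proof}
Let $n_0=\lfloor\log_2L\rfloor$ and $n_1=\lfloor\log_2T\rfloor$. Use $\{B\}$ at level $n_0$, the partition $\Part_n$ at each level $n_0<n\le n_1$, and the singletons at level $n_1+1$. A class $S$ of level $n$ that is divided at level $n+1$ receives the temperature $\mu_S=\sqrt{T/2^n}\,\diam S$. Its children receive uniform weights and the fees of type (A). These temperatures decrease down the tree, and they satisfy the stated bound because $2^{n_0}>L/2$.

The fee contributes $\frac18\sqrt{2^nT}\diam S$ to the toll of a step out of $S$. If $n<n_1$, the other term is at most
\[
\mu_S\,2^{n+1}\log2\le\sqrt2\,\sqrt{2^nT}\diam S .
\]
If $n=n_1$, we use $T\diam S$ instead, and this satisfies the same bound since $T<2^{n_1+1}$. As $\sqrt2+\frac18<2$, summing over $n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The lower bound is \eqref{eq:GT}. For the upper bound, take the hierarchy of Lemma~\ref{lem:chain} with $B=\A$, $L=1$ and an optimal admissible sequence, and set all fees to zero. For this hierarchy $TM\le\Gamma_T$.

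We repeat the induction in Lemma~\ref{lem:toll}. Without fees, Hoeffding's lemma leaves an excess $(\diam S)^2/(8\mu_S)$ at each class, to be added to the largest excess among its children. Hence $\delta_\A\le\langle v_t,x_t\rangle+M/8$. The toll estimates in Lemma~\ref{lem:chain} give $z_\A(T)\ge z_{\{\alpha\}}(T)-\sqrt2\,\Gamma_T$. The regret is therefore at most $(\sqrt2+\frac18)\Gamma_T\le2\Gamma_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We use the notation \eqref{eq:shells}.

\para{Step 1: The hierarchy}
For each $j\ge1$ with $B_j\ne\varnothing$, let $K_j$ be a class with children $K_{j-1}$ and $B_j$, and with temperature
\[
\mu_j=4a_j\sqrt{T/L_j}.
\]
Give $K_{j-1}$ the weight $1-4^{-j}$ and no fee. Give $B_j$ the weight $4^{-j}$ and the fee $4a_j^2/\mu_j=a_j\sqrt{L_j/T}$. Since $\diam K_j\le2a_j\le\mu_j/2$, this class has type (B).

Below each nonempty shell $B_j$, $j\ge0$, attach the hierarchy of Lemma~\ref{lem:chain}, with $L=L_j$ and with the admissible sequence of Proposition~\ref{prop:partition}. Its temperatures are at most $2a_j\sqrt{2T/L_j}\le\mu_j$. The sequence $(\mu_j)_{j\ge0}$ is increasing. We have thus defined a hierarchy on $\A$ to which Lemma~\ref{lem:toll} applies.

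\para{Step 2: Shells with $j<T$}
Let $\alpha\in B_j$ with $j<T$, so that $L_j=j+1$. Its lineage consists of inward steps from $K_i$ to $K_{i-1}$ with $i>j$, one step from $K_j$ to $B_j$ if $j\ge1$, and steps within $B_j$.

The inward steps have total toll at most
\[
\sum_{i\ge1}\mu_i\log\frac1{1-4^{-i}}\le\sum_{i\ge1}\big(4\cdot2^iR_{\alpha_0}\big)\big(2\cdot4^{-i}\big)=8R_{\alpha_0}\le8R_\alpha .
\]
The step from $K_j$ to $B_j$ has toll
\[
\mu_j\,j\log4+a_j\sqrt{L_jT}\le7a_j\sqrt{L_jT}.
\]
By \eqref{eq:Fneg}, $F(B_j)\le F(\A)\le0$. So Lemma~\ref{lem:chain} and Proposition~\ref{prop:partition} bound the tolls within $B_j$ by $C(R_\alpha+a_j\sqrt{L_jT})$. Together with Lemmas~\ref{lem:shell} and~\ref{lem:toll}, these bounds give $\Reg_T(\alpha)\le CR_\alpha$.

\para{Step 3: Shells with $j\ge T$}
Now $L_j=T$. Step 2 applies to $\alpha_0\in B_0$, so \eqref{eq:reglip} and Lemma~\ref{lem:shell} give
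\[
\Reg_T(\alpha)\le CR_{\alpha_0}+Ta_j=CR_{\alpha_0}+a_j\sqrt{L_jT}\le CR_\alpha .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:continuum}}\label{app:continuum}

\para{Step 1: The limit choice map}
Let $\varepsilon_n$ be the largest diameter in $\Part_n$, and let $y^n_S$ be the score of $S$ in the model of depth $n$. The recursion \eqref{eq:NLC} is nonexpansive in the supremum norm, and $y^n_S$ lies between the infimum and the supremum of $y$ on $S$. So if $S\in\Part_k$ and $k\le n\le n'$, then $|y_S^n-y_S^{n'}|$ is at most the largest oscillation of $y$ on a class of $\Part_n$. This tends to zero for $y\in C(\A)$. Hence all class scores and class probabilities converge as $n\to\infty$.

Any two finitely supported distributions satisfy
\[
W(x,x')\le\varepsilon_k+\diam\A\sum_{S\in\Part_k}|x_S-x'_S|.
\]
It follows that $P^n(y)$ is a Cauchy sequence, and we call its limit $P(y)$. The probabilities of the classes in $\Part_k$ are Lipschitz in $y$ for the supremum norm, with a constant that depends on $k$ but not on $n$. The same inequality therefore shows that $P$ is uniformly continuous.

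Let $\Phi(y)=\lim_ny^n_\A$, so that $\Phi(y)\le\max y$. Passing to the limit in \eqref{eq:sandwich} gives
\begin{equation}\label{eq:sandwich-inf}
\max y-H\le\Phi(y)\le\langle y,P(y)\rangle .
\end{equation}
Along any piecewise continuously differentiable path we have $\frac{d}{dt}y^n_\A=\langle\dot y,P^n(y)\rangle$. Dominated convergence gives
\[
\Phi(y(t))-\Phi(y(0))=\int_0^t\langle\dot y,P(y)\rangle\,d\tau .
\]
Together with \eqref{eq:sandwich-inf}, this bounds the regret by $H+\omega$, where $\omega=\max y(0)-\min y(0)$. The sensitivity bound $M/2$ also passes to the limit.

\para{Step 2: Proof of Part 1}
Suppose $\gamma_2<\infty$, and take the admissible sequence and temperatures from the proof of Theorem~\ref{thm:speed}. Then $\varepsilon_n\le\gamma2^{-n/2}\to0$. By Step 1 with $y(0)=0$, the resulting dynamic has speed at most $s$ and regret at most $\gamma_2^2/s$.

Conversely, suppose a dynamic has speed at most $s$ and regret at most $\rho$. Any noise on a finite set $B\subseteq\A$ extends to $\A$ by \eqref{eq:extend}. The proof of Theorem~\ref{thm:speed} therefore gives $\rho s\ge c\,\gamma_2(B)^2$, where $\gamma_2(B)$ is the functional of the subspace $B$.

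It remains to check that $\gamma_2\le\sup_B\gamma_2(B)$. Encode a sequence of partitions by labelings $\A\to\{1,\dots,2^{2^n}\}$, one for each $n$. These form a compact product space. Admissibility and the bound $\sup_\alpha\sum_n2^{n/2}\Delta_n(\alpha)\le\gamma$ amount to a family of conditions, each involving finitely many labels. If $\gamma>\sup_B\gamma_2(B)$, any finitely many of these conditions can be met. By compactness, all of them can.

\para{Step 3: Proof of Part 2}
Compactness of $\A$ provides nested finite partitions with $\varepsilon_n\to0$. Decreasing temperatures $\mu_n$ with $\sum_n\mu_n\log|\Part_{n+1}|<\infty$ then give $H<\infty$. The field $y\mapsto v(P(y))$ is continuous and takes values in the compact set $v(\X)$. Global solutions therefore exist by the Schauder fixed point proof of Peano's theorem. Claim (a) was proved in Step 1.

For (b), let $\beta$ strictly dominate $\alpha$. Since $v(\X)$ is compact, there are $\delta>0$ and a neighborhood $U$ of $\alpha$ with $v_\beta(x)-v_{\alpha'}(x)\ge\delta$ for all $x\in\X$ and $\alpha'\in U$. Thus $y_\beta(t)-y_{\alpha'}(t)\ge\delta t-\omega$ on $U$. By \eqref{eq:sandwich-inf}, the mass of $U$ is at most $H/(\delta t-\omega)$ for large $t$.

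For (c), divide the regret bound by $t$ and let $t\to\infty$. If $x(t)\to x^*$, this gives $v_\alpha(x^*)\le\langle v(x^*),x^*\rangle$ for every $\alpha$.

For (d), an equilibrium $x^*$ exists by the fixed point theorem of \citet{Gli52}, and it is unique by strict monotonicity. The function $g(x)=\langle v(x),x^*-x\rangle$ is continuous, and it is positive for $x\neq x^*$. Averaging the regret bound over $x^*$ gives $\int_0^\infty g(x(t))\,dt\le H+\omega$. The path $x(t)$ is uniformly continuous, because $\dot y$ is bounded and $P$ is uniformly continuous. Hence $g(x(t))\to0$, and compactness of $\X$ gives $x(t)\to x^*$. \qed

\end{document}
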